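\documentclass[12pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Slide}{\mathsf{Slide}}

\title[Unique rectification in slant sums]{Unique rectification in slant sums of minuscule posets: a short proof}
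\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Buch and M.~Samuel (2016) showed that minimally-labeled increasing tableaux are unique rectification targets in minuscule posets. R.~Ilango, O.~Pechenik, and M.~Zlatin (2018) deduced the same for all $d$-complete posets built from minuscule posets. We give a short proof of their theorem. Writing a jeu de taquin slide in closed form removes the need to follow tableaux through individual swaps, and a pigeonhole argument replaces the inductive analysis of double-tailed diamonds.
\end{abstract}

\maketitle

\section{Introduction}

M.-P.~Sch\"utzenberger's \emph{jeu de taquin} \cite{Sch77} computes products in the cohomology of a Grassmannian by counting skew tableaux with a prescribed rectification. H.~Thomas and A.~Yong carried this rule to all minuscule varieties \cite{TY09a}. P.-E.~Chaput and N.~Perrin \cite{CP12} then carried it to certain structure constants of Kac-Moody flag varieties, where the tableaux live on the \emph{$d$-complete posets} of R.~Proctor \cite{Pro99}.

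In $K$-theory, one uses instead the Thomas-Yong jeu de taquin for \emph{increasing tableaux} \cite{TY09b}. Here a skew tableau may have several rectifications, so one looks for \emph{unique rectification targets}: tableaux that never occur as one rectification among several. A.~Buch and M.~Samuel \cite{BS16} found such a target of every straight shape in every minuscule poset, namely the tableau with the smallest possible labels. With a view to the Kac-Moody setting, R.~Ilango, O.~Pechenik, and M.~Zlatin proposed the following.

\begin{conjecture}[{\cite[Conjecture~6.3]{IPZ18}}]\label{conj}
In a $d$-complete poset, every minimally-labeled tableau is a unique rectification target.
\end{conjecture}

Their main result, stated precisely in Section~\ref{sec:main}, is this special case.

\begin{theorem}[{\cite[Theorem~1.2]{IPZ18}}]\label{thm:intro}
Conjecture~\ref{conj} is true for iterated slant sums of minuscule posets and for their order ideals.
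\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:intro}. We take from the literature the same two inputs as \cite{IPZ18}: the Buch-Samuel theorem for a single minuscule poset, and Proctor's list of the nodes at which slant sums are formed. No result of \cite{IPZ18} is used.

The outline of the argument is due to \cite{IPZ18}. One treats the bottom component first, replaces what is attached to it by chains, and embeds the result in a larger minuscule poset; double-tailed diamonds must be handled separately. The work lies in justifying these steps, which occupies Sections~3--5 of \cite{IPZ18}. We simplify it in three ways.
\begin{itemize}
\item We use a closed formula for a slide: each node that takes part receives the least label above it. The two long inductions over slides and swaps \cite[Proposition~3.7 and Lemma~4.2]{IPZ18} then give way to direct checks of a paragraph each.
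\item For double-tailed diamonds, the pigeonhole principle locates a moment by which all rectification orders agree. This replaces the induction and case analysis of \cite[Proposition~5.1]{IPZ18}, along with the result on trees that serves as its base case.
\item We induct on the theorem itself, so that the auxiliary notion of a $p$-chain unique rectification target and its gluing theory \cite[\S 4]{IPZ18} are not needed.
\end{itemize}
The set of nodes in the slide formula is familiar from $K$-promotion, as the \emph{flow path} of \cite{Pec14,DPS17} and the \emph{sliding subposet} of \cite{DSV19}.

Section~\ref{sec:slides} sets up notation and proves the slide formula. Section~\ref{sec:filters} describes how slides act on an order filter and on the ideal beneath it. Section~\ref{sec:diamonds} treats double-tailed diamonds, and Section~\ref{sec:main} proves Theorem~\ref{thm:intro}.

\section{Posets, tableaux, and slides}\label{sec:slides}

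All posets are finite. For order ideals $\lambda \subseteq \nu$ of a poset $\cP$, a skew increasing tableau of shape $\nu/\lambda$ is a strictly order-preserving map $\nu \setminus \lambda \to \mathbb{Z}_{>0}$. We always extend such a map by $0$ on $\lambda$ and by $\infty$ outside $\nu$. Thus, a {\bf tableau} is a weakly order-preserving map
\[
T : \cP \to \{0,1,2,\dots,\infty\}
\]
in which comparable nodes share a value only if that value is $0$ or $\infty$. The positive integer values are the {\bf labels} of $T$, and $T[X]$ denotes the set of labels that occur on $X \subseteq \cP$. The nodes of value $0$ are the {\bf zeros} of $T$, and the maximal zeros are its {\bf inner corners}. A tableau without zeros is {\bf straight}. We set $\min \emptyset = \infty$.

Let $\gamma$ be a set of inner corners of $T$. The tableau $\Slide_\gamma(T)$ of \cite{TY09b} is computed as follows. At step $0$, place a dot on each node of $\gamma$. At step $i = 1,2,\dots$, simultaneously turn each dot covered by an $i$ into an $i$, and each $i$ covering a dot into a dot. After the largest label has been processed, replace the dots by $\infty$. We allow $\gamma = \emptyset$, in which case nothing happens.

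Write $T \leadsto S$ if $S$ arises from $T$ by a sequence of slides. If moreover $S$ is straight, it is a {\bf rectification} of $T$. A straight tableau $U$ is a {\bf unique rectification target (URT)} if no tableau with rectification $U$ has any other rectification.

\begin{definition}
For a tableau $T$ and a node $x$, let
\[
T^+(x) = \min \{ T(y) : y > x \}.
\]
Draw an arrow $x \to y$ if $x<y$ and $T(y)$ is a label equal to $T^+(x)$. The {\bf flow} of a set $\gamma$ of inner corners consists of $\gamma$ and all nodes reachable from $\gamma$ along arrows.
\end{definition}

\begin{lemma}\label{lem:formula}
Let $W$ be the flow of $\gamma$ in $T$. Then $\Slide_\gamma(T)$ equals $T^+$ on $W$ and equals $T$ elsewhere.
\end{lemma}
\begin{proof}
A node $y$ is untouched before step $T(y)$, and that is the only step at which it can receive a dot. Suppose $x$ receives a dot. The nodes above $x$ are untouched before step $T^+(x)$, so $x$ keeps its dot until that step, or until the end if $T^+(x) = \infty$. If $T^+(x)$ is finite, then the nodes $y$ with $x \to y$ all cover $x$, since labels increase strictly. Hence at step $T^+(x)$, the node $x$ passes a dot to exactly these nodes and takes the label $T^+(x)$, which later steps leave alone. In particular, the nodes that ever hold a dot are those of $W$.
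\end{proof}

\begin{example}
On the $2 \times 3$ rectangle, drawn with its minimum at the upper left, sliding the only inner corner gives
\[
\begin{array}{|c|c|c|}
\hline \mathbf{0} & \mathbf{1} & 3 \\ \hline \mathbf{1} & \mathbf{2} & \mathbf{4} \\ \hline
\end{array}
\quad \leadsto \quad
\begin{array}{|c|c|c|}
\hline \mathbf{1} & \mathbf{2} & 3 \\ \hline \mathbf{2} & \mathbf{4} & \boldsymbol{\infty} \\ \hline
\end{array}\; ,
\]
where the flow is shown in bold.
\end{example}

We will use three consequences of Lemma~\ref{lem:formula} freely. A slide removes exactly $\gamma$ from the set of zeros. It never decreases the value at a node. Finally, it preserves the set $T[\cP]$ of labels, since a label on the flow reappears at the tail of an arrow pointing to it.

Let $h(x)$ be the largest size of a chain in $\cP$ with maximum $x$. For an order ideal $\lambda$, the {\bf minimally-labeled} tableau $M_\lambda$ equals $h$ on $\lambda$ and $\infty$ elsewhere.

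\begin{remark}\label{rem:ideal}
If all minimally-labeled tableaux are URTs in $\cP$, then the same holds in each order ideal $\cQ \subseteq \cP$. Indeed, extending tableaux from $\cQ$ to $\cP$ by $\infty$ commutes with slides and preserves being straight or minimally-labeled.
\end{remark}

\section{Restricting slides to filters and ideals}\label{sec:filters}

In this section, $\cP$ is an arbitrary poset. For a tableau $T$, an order filter $\cF \subseteq \cP$, and an integer $m \geq 0$, define the {\bf truncation} $T_{\cF,m}$ to be the tableau $\max(T-m,0)$ on $\cF$. The next lemma says that truncation respects slides as long as no label greater than $m$ leaves $\cF$. It is a variant of \cite[Proposition~3.7]{IPZ18} for arbitrary filters; for $\cF = \cP$, compare the restriction to an interval of labels in \cite[\S 3]{BS16}.

\begin{lemma}\label{lem:truncate}
Suppose that $T \leadsto S$, and that $S(x) \leq m$ for every $x \notin \cF$ lying below a node of $\cF$. Then $T_{\cF,m} \leadsto S_{\cF,m}$.
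\end{lemma}
\begin{proof}
Since values never decrease, the hypothesis on $S$ holds for all intermediate tableaux. So we may assume $S = \Slide_\gamma(T)$, with flow $W$. Put
\[
W' = \{ x \in W \cap \cF : T^+(x) > m \}, \qquad \delta = \{ x \in W' : T(x) \leq m \}.
\]
The nodes of $\delta$ are inner corners of $T_{\cF,m}$, and we claim that their flow is $W'$. The arrows leaving a node of $W'$ are the same for $T$ as for $T_{\cF,m}$, and they end in $W'$. Conversely, if $y \in W' \setminus \delta$, then $T(y) > m$, so $y \notin \gamma$ and $x \to y$ for some $x \in W$. As $S(x) = T(y) > m$, the hypothesis forces $x \in \cF$, whence $x \in W'$. Following arrows backwards in this way must lead to $\delta$, which proves the claim.

By Lemma~\ref{lem:formula}, both $\Slide_\delta(T_{\cF,m})$ and $S_{\cF,m}$ equal $T^+ - m$ on $W'$. At any other $x \in \cF$, either $S(x) = T(x)$ or $T(x) \leq S(x) \leq m$, so both equal $T_{\cF,m}(x)$.
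\end{proof}

\begin{definition}
A {\bf branch} of $\cP$ is a nonempty order filter $\cB$ such that each node outside $\cB$ lies below all of $\cB$ or below none of $\cB$. Write $\cB^-$ for the set of nodes of the first kind.
\end{definition}

\begin{corollary}\label{cor:labels}
If $\cB$ is a branch and $T \leadsto S$, then
\[
S[\cB] = \{ a \in T[\cB] : a > S(x) \text{ for all } x \in \cB^- \}.
\]
\end{corollary}
\begin{proof}
Let $m$ be the largest value of $S$ on $\cB^-$, or $0$ if $\cB^-$ is empty. If $m = \infty$, both sides are empty. Otherwise, $T_{\cB,m} \leadsto S_{\cB,m}$ by Lemma~\ref{lem:truncate}, so $T$ and $S$ have the same labels greater than $m$ on $\cB$. Every label of $S$ on $\cB$ is greater than $m$.
\end{proof}

Now suppose that $\cP$ is the disjoint union of an order ideal $\cC$ and branches $\cB_1, \dots, \cB_s$, so that each $\cB_i^- \subseteq \cC$. The {\bf profile} of a tableau $T$ is
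\[
\big( T|_\cC \, ; \, T[\cB_1], \dots, T[\cB_s] \big).
\]
It records which labels each branch holds, but not where they are.

\begin{lemma}\label{lem:profile}
The profile of $\Slide_\gamma(T)$ is determined by the profile of $T$ and the set $\gamma \cap \cC$, by a rule that depends only on the poset $\cC$ and its subsets $\cB_1^-, \dots, \cB_s^-$. If $\gamma \cap \cC = \emptyset$, the profile does not change.
\end{lemma}
\begin{proof}
Let $W$ be the flow of $\gamma$. Since $\cC$ is an ideal, $W \cap \cC$ is the set reached from $\gamma \cap \cC$ along arrows within $\cC$. No zero lies above a node $x \in W \cap \cC$, so $T^+(x)$ is the minimum of the values $T(y)$ with $x < y \in \cC$ and of the labels in those $T[\cB_i]$ with $x \in \cB_i^-$. Working upwards from $\gamma \cap \cC$, we can therefore read off from the given data both $W \cap \cC$ and the values of $T^+$ on it. Lemma~\ref{lem:formula} now gives the new values on $\cC$, and Corollary~\ref{cor:labels} gives the new sets of labels.
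\end{proof}

\section{Rectification over a double-tailed diamond}\label{sec:diamonds}

Let $\cP$ and $\cQ$ be disjoint posets, where $\cQ$ has a minimum. To {\bf attach} $\cQ$ at a node $p \in \cP$ is to order $\cP \sqcup \cQ$ by making the minimum of $\cQ$ cover $p$. If several posets are attached at $p$, their union is a branch $\cB$ with $\cB^- = \{ x : x \leq p \}$.

A {\bf double-tailed diamond} consists of a lower chain $b_k < \dots < b_1$ with $k \geq 1$, two incomparable nodes $\ell, r$ above $b_1$, and an upper chain $\cZ$ of $k$ nodes above both $\ell$ and $r$. As observed in the proof of \cite[Proposition~5.1]{IPZ18}, the order of sliding $\ell$ and $r$ is immaterial when the least label is not in $\cZ$. We reach that situation by a single truncation.

\begin{proposition}\label{prop:diamond}
Let $\cP$ be obtained from a double-tailed diamond $\cD$ by attaching any number of posets at $\ell$ and at $r$. Then all rectifications of a tableau $T$ on $\cP$ agree on $\cD$.
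\end{proposition}
\begin{proof}
Let $\cL$ and $\cR$ be the unions of the posets attached at $\ell$ and at $r$, respectively. Take profiles with respect to $\cC = \{ b_1, \dots, b_k, \ell, r \}$ and the branches $\cL, \cZ, \cR$, ignoring $\cL$ or $\cR$ if it is empty. The values of a straight tableau on the chain $\cZ$ are determined by its set of labels there, so it suffices to show that all rectifications of $T$ have the same profile.

If $\ell$ and $r$ are not both zeros of $T$, then the zeros in $\cC$ form a chain. They must be slid one at a time from the top down, and we are done by Lemma~\ref{lem:profile}.

So assume $T(\ell) = T(r) = 0$. Let $a_1 < \dots < a_n$ be the labels of $T$, and put $a_0 = 0$. Let $j \geq 0$ be largest such that $a_1, \dots, a_j$ all occur in $\cZ$. Since $\cZ$ has $k$ nodes, $j \leq k$. Each $b_i$ is comparable to every node of $\cP$, so every rectification ends by sliding $b_1, \dots, b_k$, one at a time. It thus passes through a tableau $S$ whose zeros are exactly $b_{j+1}, \dots, b_k$, and after $S$ no choices remain. By Corollary~\ref{cor:labels} and Lemma~\ref{lem:profile}, it is enough to show that $S|_\cC$ depends only on $T$.

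The nodes $b_j < \dots < b_1$ lie below all other nonzero nodes of $S$, so they carry the labels $a_1, \dots, a_j$. It remains to find $S(\ell)$ and $S(r)$. If $j = n$, both are $\infty$. Otherwise, let $\cF = \cP \setminus \{ b_1, \dots, b_k \}$. By Lemma~\ref{lem:truncate}, $T' = T_{\cF,a_j}$ rectifies in $\cF$ to $S' = S_{\cF,a_j}$. By the choice of $j$, the least label $a$ of $T'$ does not occur in $\cZ$; by symmetry, say it occurs in $\cL$.

Since $\ell$ and $r$ are minimal in $\cF$, each changes value exactly once in the course of $T' \leadsto S'$, namely when it is slid. We apply Corollary~\ref{cor:labels} in $\cF$. Just before $\ell$ is slid, $\cL$ still has all its labels, so $S'(\ell) = a$. Just before $r$ is slid, the value at $\ell$ is $0$ or $a$, which is less than every label in $T'[\cZ]$. So $\cZ$ and $\cR$ still have all their labels, and $S'(r) = \min (T'[\cZ] \cup T'[\cR])$. Adding $a_j$ to these two values gives $S(\ell)$ and $S(r)$ in terms of $T$ alone.
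\end{proof}

\begin{remark}
The lengths of the two chains enter only through the inequality $j \leq k$. The proposition fails if the upper chain is longer than the lower one; see \cite[\S 2]{Pro09} and \cite[Remark~3.3]{IPZ18}.
\end{remark}

\section{Minuscule posets and their slant sums}\label{sec:main}

The {\bf minuscule posets} are the rectangles $\{1,\dots,a\} \times \{1,\dots,b\}$ and the shifted staircases $\{ (i,j) : 1 \leq i \leq j \leq n \}$, both ordered componentwise, the double-tailed diamonds, and two exceptional posets, the Cayley-Moufang swivel and the bat.

\begin{theorem}[{\cite[Theorem~3.12]{BS16}}]\label{thm:BS}
In a minuscule poset, every minimally-labeled tableau is a URT. \qed
\end{theorem}

A node $p$ of a connected $d$-complete poset is {\bf acyclic} if $\{ x : x \leq p \}$ is a chain and $p$ is not in the lower chain of any interval isomorphic to a double-tailed diamond. A {\bf slant sum} of connected $d$-complete posets is formed by attaching one at an acyclic node of the other \cite{Pro99} (see also \cite[\S 4]{Pro09}; our posets are the duals of Proctor's). These are the slant sums along which $d$-complete posets are decomposed in \cite[\S 6]{IPZ18}.

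We do not need the axioms of $d$-completeness, only the acyclic nodes of the minuscule posets \cite{Pro99}. They are listed in Table~\ref{table}; in each case, every other node $p$ for which $\{ x : x \leq p \}$ is a chain is the bottom of a double-tailed diamond interval. Rectangles and shifted staircases too small to appear in their own rows are chains or double-tailed diamonds.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|}
\hline
Minuscule poset & Acyclic nodes \\
\hline \hline
chain & all \\ \hline
rectangle with $a,b \geq 2$ & $(a,1)$ and $(1,b)$ \\ \hline
shifted staircase with $n \geq 4$ & $(1,n)$ \\ \hline
double-tailed diamond & $\ell$ and $r$ \\ \hline
Cayley-Moufang swivel, bat & none \\ \hline
\end{tabular}
\end{center}
\caption{The acyclic nodes of the minuscule posets.}\label{table}
\end{table}

An acyclic node of a slant sum is acyclic in the summand containing it. Hence an iterated slant sum of minuscule posets consists of a minuscule poset $\cC$, which we call its {\bf base}, together with smaller such slant sums $\cP_1, \dots, \cP_t$ (for some $t \geq 0$) attached at acyclic nodes of $\cC$. A chain is itself an iterated slant sum of single nodes, so if the base is a chain, we take it to be a single node.

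\begin{theorem}\label{thm:main}
Let $\cP$ be a $d$-complete poset that is an iterated slant sum of minuscule posets. Then every minimally-labeled tableau on $\cP$ is a URT.
\end{theorem}
\begin{proof}
We induct on $|\cP|$. Let $\cC$ and $\cP_1, \dots, \cP_t$ be as above. Suppose a tableau $T$ has rectifications $M$ and $U$, with $M$ minimally-labeled. We show that $U = M$.

\medskip
\noindent
{\sf (Step 1: $U$ and $M$ agree on $\cC$):}
If $\cC$ is a double-tailed diamond, this is Proposition~\ref{prop:diamond}, so assume it is not. For each $p \in \cC$ at which something is attached, let $\cB_p$ be the branch formed by all the $\cP_i$ attached at $p$. Let $\widehat{\cP}$ be obtained from $\cC$ by attaching instead a chain of $|\cB_p|$ nodes at each such $p$. By Table~\ref{table}, these chains, if there are any, prolong the first row or column of a rectangle (possibly $1 \times 1$) or the first row of a shifted staircase. Thus $\widehat{\cP}$ is an order ideal of a minuscule poset. By Theorem~\ref{thm:BS} and Remark~\ref{rem:ideal}, its minimally-labeled tableaux are URTs.

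For a tableau $S$ on $\cP$, let $\widehat{S}$ be the unique tableau on $\widehat{\cP}$ that has the same profile as $S$ and no zeros outside $\cC$. Explicitly, the chain at $p$ lists $S[\cB_p]$ in increasing order, followed by $\infty$s. If $\gamma$ is a set of inner corners of $S$, then $\gamma \cap \cC$ is a set of inner corners of $\widehat{S}$, and Lemma~\ref{lem:profile} gives
\[
\widehat{\Slide_\gamma(S)} = \Slide_{\gamma \cap \cC}(\widehat{S}).
\]
Hence $\widehat{M}$ and $\widehat{U}$ are both rectifications of $\widehat{T}$. Each $M[\cB_p]$ is an initial segment of $h(p)+1, h(p)+2, \dots$, so $\widehat{M}$ is minimally-labeled. Therefore $\widehat{U} = \widehat{M}$, and in particular $U|_\cC = M|_\cC$.

\medskip
\noindent
{\sf (Step 2: $U$ and $M$ agree on each $\cP_i$):}
Let $\cP_i$ be attached at $p$, and put $m = M(p) = U(p)$. If $m = \infty$, both tableaux equal $\infty$ on $\cP_i$. Otherwise $m = h(p)$, and both tableaux exceed $m$ on $\cP_i$. By Lemma~\ref{lem:truncate}, the tableaux $M|_{\cP_i} - m$ and $U|_{\cP_i} - m$ are rectifications of $T_{\cP_i,m}$. The first is minimally-labeled, because the height function of $\cP_i$ is $h - h(p)$. By induction, they are equal.
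\end{proof}

Together with the following corollary, this is the precise form of Theorem~\ref{thm:intro}, as in \cite[Theorem~6.9 and Corollary~6.10]{IPZ18}.

\begin{corollary}
If $\cP$ is as in Theorem~\ref{thm:main} and $\cQ \subseteq \cP$ is an order ideal, then every minimally-labeled tableau on $\cQ$ is a URT.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main} with Remark~\ref{rem:ideal}.
\end{proof}

\end{document}
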